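\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,cite,hyperref}

\title[Decomposition numbers for Rouquier blocks]{Decomposition numbers for Rouquier blocks of Ariki-Koike algebras beyond a common multicore}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{ex}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\emp}{\varnothing}
\newcommand{\R}{\mathscr{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\bla}{\boldsymbol{\la}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bsig}{\boldsymbol{\sigma}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bu}{\boldsymbol{u}}
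\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\sym}[1]{\{\!\{#1\}\!\}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\begin{abstract}
We study the graded decomposition numbers of the Rouquier blocks of Ariki-Koike algebras of level $r$ and quantum characteristic $e$, over fields of characteristic $0$. A closed formula was known when the two multipartitions have a common multicore. For $e=r=2$ we give a closed formula for every decomposition number, in terms of Littlewood-Richardson coefficients and Blattner multiplicities for the groups $U(p,q)$. For arbitrary $e$ and $r$ we give a closed formula for an explicit family of pairs of multicores, and a finite alternating sum for all pairs.
\end{abstract}
\maketitle

\section{Introduction}
One way to get a first look at a complicated family of algebras is to push some parameter to an extreme and hope that most of the complications fall away. For the blocks of the symmetric groups and the Hecke algebras of type $A$, the parameter to push is the difference between the numbers of beads on neighbouring runners of the abacus, and at the extreme one finds the Rouquier blocks. Here the hope is justified. These blocks have a local description~\cite{CK}, and in characteristic $0$ their decomposition numbers are sums of products of Littlewood-Richardson coefficients~\cite{LM,CT,JLM}.

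Lyle~\cite{L1} defined Rouquier blocks for the Ariki-Koike algebras. Her main results say that a Rouquier block may be stretched, by moving its runners further apart, without changing its Morita equivalence class or its decomposition matrix. They do not say what this matrix is. She asked for a closed formula, and singled out $e=r=2$ in characteristic $0$ as a case in which computations suggested that one should exist. There has since been progress in several directions.

\begin{itemize}
\item Webster~\cite{Webster} defined RoCK blocks for categorical representations, and showed that for Ariki-Koike algebras they are the blocks Scopes equivalent to Rouquier blocks. Chuang and Tan~\cite{CT26} classified the Scopes equivalence classes and counted those which are RoCK.
\item Munasinghe and Webster~\cite{MW} constructed local models for blocks, and Muth, Nicewicz, Speyer and Sutton~\cite{MNSS} described the RoCK blocks by means of cuspidal systems.
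\item Lyle~\cite{L2} found a closed formula for $[S^{\bla}:D^{\bmu}]_v$ when $\bla$ and $\bmu$ have a common multicore. This is the closest work to the present paper.
\end{itemize}

When $r\geq2$ a block usually contains many multicores, so the formula of~\cite{L2} describes only the square pieces along the diagonal of the decomposition matrix. In this paper we compute the entries away from these pieces. We work in characteristic $0$ throughout.

\begin{itemize}
\item For $e=r=2$ we give a closed formula for every graded decomposition number of every Rouquier block (Theorem~\ref{T:22}). This answers Lyle's question in that case. The formula is a sum of non-negative terms, in which the new ingredients are the multiplicities of $K$-types in the discrete series of $U(p,q)$.
\item For all $e$ and $r$ we give a closed formula whenever the difference between the two multicores is thin, in a sense defined in Section~\ref{S:Can} (Theorem~\ref{T:thin}). The formula of~\cite{L2} is the case in which the difference is zero. For $r=2$ and any $e$, the same expression gives the whole column of $\bmu$ when the parts of its quotient are well spaced (Theorem~\ref{T:spaced}).
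\item For all $e$ and $r$ we write every entry of the decomposition matrix as a finite alternating sum of explicit terms (Theorem~\ref{T:all}).
\end{itemize}

In Section~\ref{S:Def} we fix notation. In Section~\ref{S:Str} we show that certain products of divided powers act on a sufficiently stretched block as vertex operators. One of our two families of products was used in~\cite{JLM,L2}, and it preserves the multicore. The other differs from it by a single node, and it changes the multicore. The resulting operators are of the kind introduced by Frenkel and Jing~\cite{FJ}, and we were led to them by Schiffmann's work on canonical bases and sheaves on the projective line~\cite{Sch}. In Section~\ref{S:Dec} we use them to construct bar-invariant vectors, adding one component at a time as in Fayers' algorithm~\cite{Fayers}, and we bound the powers of $v$ in these vectors from below.

The result that one would most like is a closed formula for every Rouquier block, and we do not have this. The sum in Theorem~\ref{T:all} involves a truncation of Laurent polynomials. Something of this kind is to be expected for large $r$, since the decomposition numbers of core blocks already involve Kazhdan-Lusztig polynomials of symmetric groups (see~\cite{BK2}). For $r=2$ one might hope that our closed formula always holds. We show in Proposition~\ref{P:sharp} that it fails for each of the minimal differences which are not thin, and so it holds for all Rouquier blocks of level two only when $e=2$. Whether a different closed formula exists for $r=2$ and $e\geq3$ remains open, as does the case of positive characteristic.

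\section{Definitions}\label{S:Def}
\subsection{The Ariki-Koike algebra and the Fock space}
Fix $e\geq2$ and $r\geq1$, and take a multicharge $\bs=(s_1,\ldots,s_r)\in\Z^r$. We consider the Ariki-Koike algebras over a field of characteristic $0$ whose parameters are a primitive $e$th root of unity $q$ and $Q_k=q^{s_k}$. We use the conventions of~\cite{Fayers,L2}, in which the Specht modules $S^{\bla}$ are dual to those of~\cite{L1}. The simple modules $D^{\bmu}$ are then indexed by the Kleshchev multipartitions, and each of these is $e$-regular, meaning that no component has $e$ equal non-zero parts.

The node $(x,y,k)$ has residue $s_k+y-x \bmod e$. It is above $(x',y',k')$ if $k<k'$, or if $k=k'$ and $x<x'$. The Fock space is a $U_v(\widehat{\mathfrak{sl}}_e)$-module with basis $\ket{\bla}$ indexed by the $r$-multipartitions. The divided powers of the lowering operators act by $F_i^{(n)}\ket{\bla}=\sum v^{N(\bla,\bsig)}\ket{\bsig}$. The sum is over all $\bsig$ obtained by adding $n$ nodes of residue $i$ to $\bla$, and
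\begin{equation}\label{E:N}
N(\bla,\bsig)=\sum_{\mathfrak n\in\bsig/\bla}\big(\#\{\text{addable $i$-nodes of $\bsig$ above $\mathfrak n$}\}-\#\{\text{removable $i$-nodes of $\bla$ above $\mathfrak n$}\}\big).
\end{equation}
Equivalently, we may count the addable nodes of $\bla$ in place of those of $\bsig$, and subtract $\binom n2$ from the total. We write $x\equiv y$ if all the coefficients of $x-y$ lie in $v\Z[v]$.

\begin{theorem}[{\cite{Uglov}, \cite[Sections~2--4]{Fayers}, \cite{Ariki,BK}}]\label{T:Fock}
The Fock space has a bar involution which sends $v$ to $v^{-1}$, fixes $\ket{\emp,\ldots,\emp}$ and commutes with each $F_i^{(n)}$. It has the following properties.
\begin{enumerate}
\item For each $\bmu$ there is a bar-invariant vector $G(\bmu)=\sum_{\bla}d_{\bla\bmu}(v)\ket{\bla}\equiv\ket{\bmu}$, and $d_{\bla\bmu}(v)=0$ unless $\bmu$ dominates $\bla$.
\item If $x$ is a bar-invariant vector of level $r-1$, then the vector $\ket{\emp}\otimes x$, obtained by adjoining an empty first component, is bar-invariant.
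\item If $\bmu$ is $e$-regular, then $G(\bmu)$ does not change when $1$ is added to every $s_k$.
\item If $\bmu$ is Kleshchev, then $[S^{\bla}:D^{\bmu}]_v=d_{\bla\bmu}(v)$.
\end{enumerate}
\end{theorem}

By the triangularity in (1), $G(\bmu)$ is the only bar-invariant vector congruent to $\ket{\bmu}$. We will compute it for $e$-regular $\bmu$.

\subsection{Blocks and abacus configurations}
For a partition $\la$ and an integer $s$, let $B_s(\la)=\{\la_i-i+s\mid i\geq1\}$. We draw this set on an abacus with runners $0,\ldots,e-1$, where position $me+i$ is in row $m$ of runner $i$. Adding an $i$-node moves a bead forward one position, onto runner $i$. Within a component, larger positions correspond to higher nodes.

Let $C^k_i$ be the set of rows occupied on runner $i$ of $B_{s_k}(\la^{(k)})$. Then $C^k_i=B_{t^k_i}(\la^k_i)$ for a unique partition $\la^k_i$ and integer $t^k_i$. The partitions $\la^k_i$ form the quotient of $\bla$, and $\wt(\la^{(k)})=\sum_i|\la^k_i|$. The vectors $t^k=(t^k_0,\ldots,t^k_{e-1})$ determine the multicharge and the multicore. We write $\bt(\bla)=(t^1,\ldots,t^r)$, and from now on we regard the multicharge as part of $\bla$.

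Give $\Z^e$ its standard basis $\epsilon_0,\ldots,\epsilon_{e-1}$ and inner product. Set $\al_j=\epsilon_j-\epsilon_{j-1}$ for $1\leq j\leq e-1$, and let $Q_+$ be the set of vectors $u=\sum_ju_j\al_j$ with all $u_j\in\Z_{\geq0}$. We take $u_0=u_e=0$. Define
\[T(\bla)=\sum_kt^k,\qquad \mathcal E(\bla)=\sum_{k,i}|\la^k_i|+\frac12\sum_k(t^k,t^k).\]

\begin{lemma}\label{L:blocks}
Two multipartitions with the same multicharge lie in the same block if and only if they have the same values of $T$ and $\mathcal E$.
\end{lemma}

\begin{proof}
By~\cite{LyM}, the block is determined by, and determines, the number of $i$-nodes for each $i$. Adding an $i$-node adds $\epsilon_i-\epsilon_{i-1}$ to $T$, with indices read modulo $e$. If $C=B_t(\la)$, then
\[|\la|+\tfrac12t^2=\sum_{m\in C,\,m\geq0}(m+\tfrac12)-\sum_{m\notin C,\,m<0}(m+\tfrac12).\]
So adding an $i$-node increases $\mathcal E$ by $1$ if $i=0$, and otherwise does not change it. The result follows.
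\end{proof}

If $\bla$ and $\bmu$ lie in the same block, the \emph{displacement} of $\bla$ from $\bmu$ is $\bu=(u^1,\ldots,u^{r-1})$, where
\[u^k=\sum_{l\leq k}\big(t^l(\bmu)-t^l(\bla)\big).\]
It is zero precisely when $\bla$ and $\bmu$ have a common multicore.

Say that a block $\R$ is \emph{ordered} if every $\bla\in\R$ satisfies
\begin{equation}\label{E:ord}
\wt(\la^{(k)})\leq t^k_{i'}-t^k_i+1\qquad\text{for all $k$ and all $0\leq i<i'\leq e-1$.}
\end{equation}
A Rouquier block is one in which this holds whenever $i'=i+1$, so for $e=2$ the two notions agree. It is shown in~\cite[Section~3.3]{L1} that every Rouquier block which is not a core block satisfies \eqref{E:ord}. It is also shown there that Scopes moves and shifts of the multicharge take any core block to a staircase block, and staircase blocks are ordered. These operations preserve graded decomposition numbers~\cite{DA}. So in studying Rouquier blocks, or RoCK blocks, it is enough to consider ordered blocks.

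In an ordered block, $\bmu$ is $e$-regular if and only if $\mu^k_0=\emp$ for all $k$ (see~\cite[Section~2.4]{L2}). In any block, we call a multipartition with $\mu^k_0=\emp$ for all $k$ \emph{regular}.

\subsection{Symmetric functions}
For an alphabet $Y$, write $H(z;Y)=\sum h_n(Y)z^n$ and $E(z;Y)=\sum e_n(Y)z^n$. We specify an alphabet by giving its series $H$. In particular, $H(z;Y+Y')=H(z;Y)H(z;Y')$ and $H(z;vY)=H(vz;Y)$.

The skewing operators $h_n^\perp(Y)$ and $e_n^\perp(Y)$ act on Schur functions by removing horizontal and vertical strips of size $n$. Their generating series $H^\perp(y;Y)$ and $E^\perp(y;Y)$ are ring homomorphisms, and
\begin{equation}\label{E:perp}
\begin{aligned}
H^\perp(y)H(z)&=H(z)/(1-yz),&\qquad H^\perp(y)E(z)&=(1+yz)E(z),\\
E^\perp(y)H(z)&=(1+yz)H(z),& E^\perp(y)E(z)&=E(z)/(1-yz).
\end{aligned}
\end{equation}
The Bernstein operators are defined by $\sum_mS_m(Y)x^m=H(x;Y)E^\perp(-x^{-1};Y)$. The function $S_ms_\gamma$ is either $0$ or $\pm s_{\tilde\gamma}$, where $\tilde\gamma$ is a partition of the form
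\begin{equation}\label{E:Bern}
\tilde\gamma=(\gamma_1-1,\ldots,\gamma_i-1,m+i,\gamma_{i+1},\ldots),\qquad i\geq0.
\end{equation}
All of this may be found in~\cite[I.5]{Mac}.

Let $\PP_r$ be the $\Z[v,v^{-1}]$-span of the vectors $\ket{\bla}$, for all multicharges. We take independent alphabets $X^k_i$ and make the identification
\[\ket{\bla}=\prod_{k,i}s_{\la^k_i}(X^k_i)\,[\bt(\bla)],\]
where $[\bt]$ is a formal symbol. For $1\leq j\leq e-1$, define alphabets $W^k_j$ and $Z^k_j$ by
\[H(z;W^k_j)=H(vz;X^k_{j-1})E(z;X^k_j),\qquad Z^k_j=W^k_j+vW^{k+1}_j+\cdots+v^{r-k}W^r_j,\]
and set $Z^{r+1}_j=0$. The functions $h_n(W^k_j)$ are algebraically independent, and they generate the same ring over $\Z[v]$ as the functions $h_n(Z^k_j)$. For regular $\bmu$, set
\[\nu^k_j=(\mu^k_j)',\qquad Z(\bmu)=\prod_{k,j}s_{\nu^k_j}(Z^k_j)\,[\bt(\bmu)].\]
Then $Z(\bmu)\equiv\ket{\bmu}$. The coefficients of $Z(\bmu)$ are the sums of products of Littlewood-Richardson coefficients which appear in~\cite{L2}.

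\section{Stretched blocks}\label{S:Str}
\subsection{Stretching}
Let $\Str_N$ be the linear map on $\PP_r$ which fixes the quotient and adds $N(0,1,\ldots,e-1)$ to each $t^k$. By Lemma~\ref{L:blocks}, it sends each block bijectively to a block. We need a graded form of the stretching theorem of~\cite{L1}, and the proof is essentially the one given there.

\begin{lemma}\label{L:stretch}
Suppose that $\bmu$ is regular and lies in an ordered block. Then $\Str_NG(\bmu)=G(\Str_N\bmu)$ for all $N\geq0$.
\end{lemma}

\begin{proof}
It is enough to consider the operation which adds $1$ to $t^k_y$ for all $k$ and all $y\geq i$, since this preserves \eqref{E:ord} and $\Str_N$ is a composite of such operations. First add $e-i$ to each $s_k$. This does not change $G(\bmu)$, and the runners become
\[C^k_i+1,\ldots,C^k_{e-1}+1,\;C^k_0,\ldots,C^k_{i-1}.\]
Now move each runner $C^k_y+1$ past each runner $C^k_x$, where $x<i\leq y$, by swapping neighbours. By \eqref{E:ord} we have $C^k_x\subseteq C^k_y+1$ throughout the block. So at each swap there are no removable nodes of the relevant residue, and the number $n$ of addable nodes is constant on the block. By \eqref{E:N}, the $n$th divided power performs the swap on every basis vector with coefficient $1$. It preserves bar-invariance, and so it sends canonical basis vectors to canonical basis vectors.
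\end{proof}

Say that $x\in\PP_r$ is \emph{stable} if it is supported on a single block and $\Str_Nx$ is bar-invariant for all $N\gg0$. There is at most one stable vector congruent to $\ket{\bmu}$. If $\bmu$ is regular and lies in an ordered block, Lemma~\ref{L:stretch} shows that this vector is $G(\bmu)$.

\subsection{Vertex operators}
For $1\leq j\leq e-1$, $n\geq0$ and $\varepsilon\in\{0,1\}$, set
\[\mathsf F_j^{n,\varepsilon}=F_j^{(n+\varepsilon)}\,F_{j-1}^{(n)}\cdots F_1^{(n)}\,F_{j+1}^{(n)}\cdots F_{e-1}^{(n)}\,F_0^{(n)}.\]
Let $T^k_j(z)$ be the operator on $\PP_r$ which applies
\[z^{(\al_j,t^k)}H^\perp(z^{-1};X^k_{j-1})E^\perp(v^{-1}z^{-1};X^k_j)\]
and then adds $\al_j$ to $t^k$. By \eqref{E:perp}, the skewing operators here act by
\begin{equation}\label{E:TW}
H(y;W^k_j)\mapsto\frac{H(y;W^k_j)}{(1-vy/z)(1-v^{-1}y/z)},\qquad H(y;W^k_{j\pm1})\mapsto(1+y/z)H(y;W^k_{j\pm1}),
\end{equation}
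and they fix the other alphabets $W^l_i$. Define operators $f_{j,m}$ by
\begin{equation}\label{E:f}
f_j(z)=\sum_{m\in\Z}f_{j,m}z^m=\sum_{l=1}^rv^{\sum_{k<l}(1-(\al_j,t^k))}\,H\Big(z;\sum_{k<l}v^kW^k_j+\sum_{k>l}v^{k-2}W^k_j\Big)\,T^l_j(v^{l-1}z).
\end{equation}
We say that the $l$th summand acts on component $l$.

\begin{proposition}\label{P:ops}
Let $x\in\PP_r$, $n\geq0$ and $m\in\Z$. For all $N\gg0$,
\[\mathsf F_j^{n,0}\Str_Nx=\Str_N\big(h_n(Z^1_j)\,x\big),\qquad \mathsf F_j^{N+1+m,1}\Str_Nx=\Str_N(f_{j,m}x).\]
Hence if $x$ is stable, so are $h_n(Z^1_j)\,x$ and $f_{j,m}x$.
\end{proposition}

\begin{proof}
Take $x=\ket{\bla}$, and let $C^k_i$ denote the runners of $\Str_N\bla$. For $N$ large, every bead on a runner is in an earlier row than every gap on the next runner. Set $g_k=\min(\Z\setminus C^k_j)-\max C^k_{j-1}$, so that $g_k-N$ does not depend on $N$. We consider $\mathsf F_j^{n,\varepsilon}$, where $n$ is fixed if $\varepsilon=0$ and $n=N+1+m$ if $\varepsilon=1$. We may assume that $n<g_k$ for all $k$ in the first case, and that $n<g_k+g_l$ for all $k,l$ in the second.

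We first reduce to two runners. Cut each abacus into windows of $e$ consecutive positions, each beginning on runner $j$. The operators $F_i$ with $i\neq j$ move beads within windows, and at the start there are no addable $i$-nodes for $i\neq0$. So $F_0^{(n)}$ chooses $n$ windows, and each later factor other than the last must move one bead in each chosen window. A window can be used in this way if and only if it begins with a bead and ends with a gap, and the net effect is to move that bead into that gap.

For $i\neq j$, a chosen window contributes nothing to the count in \eqref{E:N} for a node below it. The contributions of any other window telescope over $i\neq j$, giving the number of beads in its first position minus the number in its last. So $\mathsf F_j^{n,\varepsilon}$ acts on runners $j-1$ and $j$ exactly as $F_1^{(n+\varepsilon)}F_0^{(n)}$ acts on an abacus with two runners.

Now consider one component, and write $A=C^k_{j-1}$ and $B=C^k_j$. The first operator chooses a set $S$ of $n_k$ rows and, for each $b\in S$, moves the bead in row $b$ of $B$ to row $b+1$ of $A$. The second chooses a set $S'$ of rows in which it moves a bead from $A$ to $B$. Split $S$ into maximal intervals $[a,b]$. Such an interval makes the rows $a+1,\ldots,b$ available for $S'$, together with $a$ if $a\in A$ and with $b+1$ if $b+1\notin B$. No other rows are available.

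Call the interval \emph{upper} if only $a$ is added, \emph{lower} if only $b+1$ is added, and \emph{long} if both are. A long interval has $a=\max A$ and $b+1=\min(\Z\setminus B)$, so it has $g_k$ elements. Hence there are at most $\varepsilon$ long intervals in all. Since we need $n+\varepsilon$ available rows, there are exactly $\varepsilon$ long intervals, all other intervals are upper or lower, and every available row is used. An upper interval moves a bead of $A$ from row $a$ to row $b+1$ across empty rows. A lower interval moves each of the beads of $B$ in rows $a,\ldots,b$ on by one row.

Let $\varepsilon_k$ be the number of long intervals in component $k$, and let $b_k$ be the total size of its lower intervals. Put $\phi(a)=|B_{>a}|-|A_{>a}|$. The contribution to the exponent of $v$ from within this component is
\[\sum_{a\in S}\phi(a)-\binom{n_k}2+\sum_{a\in S'}\big(|S_{\geq a}|+|S_{>a}|-\phi(a)\big)-\binom{n_k+\varepsilon_k}2.\]
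With $S'=S$ and $\varepsilon_k=0$ this expression equals $n_k$. For a lower interval of size $\ell$, replacing $a$ by $b+1$ in $S'$ changes it by $(\ell-1)-(2\ell-1)=-\ell$. A long interval adds the row $y=\min(\Z\setminus B)$ to $S'$, and changes it by $2b_k-|B_{>y}|-n_k$. So there are two cases.
\begin{itemize}
\item If $\varepsilon_k=0$, we add a horizontal strip of size $n_k-b_k$ to $\la^k_{j-1}$ and a vertical strip of size $b_k$ to $\la^k_j$, with exponent $n_k-b_k$. Since $n_k<g_k$, each such pair of strips occurs once. This is multiplication by $h_{n_k}(W^k_j)$.
\item If $\varepsilon_k=1$, the last bead of $A$ moves to row $y$ of $B$, which adds $\al_j$ to $t^k$. On the quotients, we remove an arbitrary horizontal strip from $\la^k_{j-1}$ and an arbitrary vertical strip from $\la^k_j$, say of sizes $p$ and $q$. The upper intervals have total size $(\la^k_{j-1})_1-p$, and $b_k=\ell(\la^k_j)-q=|B_{>y}|-q$. So the exponent is $-q$, and $n_k=N+1+(\al_j,t^k)-p-q$. This is the coefficient of $z^{n_k}$ in $z^{N+1}T^k_j(z)$.
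\end{itemize}

Finally, put $\kappa_k=N+1+(\al_j,t^k)$. A pair of components $k<l$ contributes
\[n_l(\kappa_k-n_k)+(n_l+\varepsilon_l)(1-\kappa_k+n_k-\varepsilon_k)\]
to the exponent. This equals $n_l$ if $\varepsilon_k=\varepsilon_l=0$, it equals $0$ if $\varepsilon_k=1$, and it equals $n_k+n_l+1-\kappa_k$ if $\varepsilon_l=1$. Summing over all pairs gives $h_n(Z^1_j)$ when $\varepsilon=0$. When $\varepsilon=1$ the multiples of $N$ cancel, and we obtain \eqref{E:f}.
\end{proof}

\subsection{Adding a component}
In level one, $[t]$ is an $e$-core $\rho$. It is well known that $\ket{\rho}=F\ket{\emp}$ for a product $F$ of divided powers, each of which adds all the addable nodes of one residue to a core. In particular $[t]$ is stable.

\begin{lemma}\label{L:seed}
Suppose that $r\geq2$ and that $x\in\PP_{r-1}$ is stable, with block invariants $T$ and $\mathcal E$. Suppose that $t\in\Z^e$ satisfies
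\begin{equation}\label{E:seed}
(t-u,t-u)+\frac{(T+u,T+u)}{r-1}>(t,t)+2\mathcal E\qquad\text{for all }0\neq u\in Q_+.
\end{equation}
Then $[t]\otimes x\in\PP_r$ is stable.
\end{lemma}

\begin{proof}
Condition \eqref{E:seed} is unchanged by stretching, so we may assume that $x$ is bar-invariant and that $t_0\leq\cdots\leq t_{e-1}$. Take $\rho$ and $F$ as above. The vector $F(\ket{\emp}\otimes x)$ is bar-invariant. It is the sum of $\ket{\rho}\otimes x$ and of terms whose first component $\sigma$ is properly contained in $\rho$. We show that there are no such terms.

Let $u=t-t(\sigma)$, and fix $1\leq j\leq e-1$. In the abacus of $\rho$, the runners $j,\ldots,e-1$ are full in the rows before row $t_{j-1}$, and they carry all the beads from that row onwards. Since $\sigma\subset\rho$, the abacus of $\sigma$ has no more beads than that of $\rho$ from that row onwards. Hence $\sum_{i\geq j}(t_i-t_i(\sigma))\geq0$. So $u\in Q_+$, and $u\neq0$ because $\rho$ is not the core of $\sigma$.

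The vectors $t^k$ of the other components of the term add up to $T+u$. By the Cauchy-Schwarz inequality, twice the value of $\mathcal E$ on the term is at least the left side of \eqref{E:seed}. By Lemma~\ref{L:blocks} it equals the right side, which is a contradiction.
\end{proof}

Given any $t$, condition \eqref{E:seed} holds for $t-M$ if $M=L\sum_jj(e-j)\al_j$ and $L$ is large, because $(\al_j,M)=2L$ for all $j$. If $r=2$ and $x=[t^2]$, it says that $(u,t^2-t+u)>0$ for all non-zero $u\in Q_+$.

\section{Decomposition numbers}\label{S:Dec}
\subsection{A family of symmetric functions}
Let $\nu=(\nu_1,\ldots,\nu_{e-1})$ be a tuple of partitions, write $\nu_{ja}$ for the $a$th part of $\nu_j$, and let $\delta\in\Z^e$. Say that $M=\sum M_j\al_j\in Q_+$ is \emph{admissible} for $(\nu,\delta)$ if $M_j\geq\ell(\nu_j)$ for all $j$ and $(u,M-\delta+u)>0$ for all non-zero $u\in Q_+$. Fix such an $M$, and set $c_j=(\al_j,M-\delta)$.

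Take variables $x_{ja}$ for $1\leq a\leq M_j$. Let $J=(J_1,\ldots,J_{e-1})$, where $J_j\subseteq\{1,\ldots,M_j\}$, and put $u=\sum_j|J_j|\al_j$. We say that the pair $(j,a)$ is \emph{marked} if $a\in J_j$. Let $K_J$ be the product of the following factors.
\begin{itemize}
\item For each $j$ and each $a<b$, the factor
\[\begin{cases}1-x_{jb}/x_{ja}&\text{if both or neither of $a,b$ lie in $J_j$},\\
x_{ja}^{-2}\,(1-v\,x_{jb}/x_{ja})^{-1}&\text{if $a\notin J_j$ and $b\in J_j$},\\
x_{ja}^{-2}\,(1-v^{-1}x_{jb}/x_{ja})^{-1}&\text{if $a\in J_j$ and $b\notin J_j$},\end{cases}\]
expanded in powers of $x_{jb}/x_{ja}$.
\item The factor $x_{ja}+x_{j+1,b}$, whenever exactly one of $(j,a)$ and $(j+1,b)$ is marked.
\end{itemize}
For alphabets $U=(U_1,\ldots,U_{e-1})$ and $V=(V_1,\ldots,V_{e-1})$, define $\Gamma_J(U,V)$ to be the coefficient of $\prod x_{ja}^{\nu_{ja}}$ in
\begin{equation}\label{E:Gamma}
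v^{(u,u)/2}\,K_J\prod_j\Big(\prod_{a\in J_j}v^{\nu_{ja}}x_{ja}^{c_j}H(x_{ja};U_j)\prod_{a\notin J_j}H(x_{ja};V_j)\Big).
\end{equation}
Let $\Gamma_u$ be the sum of the $\Gamma_J$ over all $J$ giving the vector $u$. By the Jacobi-Trudi formula, $\Gamma_0=\prod_js_{\nu_j}(V_j)$.

We can also build $\Gamma_J$ one variable at a time. Run through the pairs $(j,a)$ in the order
\[(1,M_1),\ldots,(1,1),\;(2,M_2),\ldots,(2,1),\;\ldots,\;(e-1,1).\]
On reaching $(j,a)$, let $\hat u$ and $\hat w$ be the sums of the roots $\al_i$ over the earlier marked and unmarked pairs $(i,b)$ respectively. Starting from $1$, apply the operator
\begin{align}
&\sum_{p,q}v^p\,S_{\nu_{ja}+(\al_j,\hat u)+p+q}(V_j)\,h_p^\perp(U_j)\,e_q^\perp(U_{j-1})&&\text{if }a\notin J_j,\label{E:I}\\
&\sum_{p,q}v^{1+\nu_{ja}+(\al_j,\hat u)-p}\,S_{\nu_{ja}-c_j+(\al_j,\hat w)+p+q}(U_j)\,h_p^\perp(V_j)\,e_q^\perp(V_{j-1})&&\text{if }a\in J_j,\label{E:II}
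\end{align}
where $q=0$ if $j=1$. The result is $\Gamma_J$. To see this, write the operators as coefficients of generating series in $x_{ja}$ and use \eqref{E:perp}, noting that the numbers $1+(\al_j,\hat u)$ for the marked pairs add up to $(u,u)/2$. For $e=2$, such products of operators give quiver Hall-Littlewood functions in the sense of Orr and Shimozono~\cite{OS}, for the cyclic quiver with two vertices and arrow parameters $v$ and $v^{-1}$.

Although negative powers of $v$ occur in \eqref{E:II}, they can be controlled. Set
\[\chi(u)=\sum_ju_j-\sum_ju_ju_{j+1},\qquad g(J)=\sum_j\sum_{a\in J_j}(\nu_{ja}-\nu_{j,a+1}).\]

\begin{proposition}\label{P:bound}
The coefficients of $\Gamma_J$ in the basis $\prod_js_{\beta_j}(U_j)s_{\gamma_j}(V_j)$ lie in $v^{\chi(u)+g(J)}\Z[v]$.
\end{proposition}

\begin{proof}
For $\theta\geq0$, let $\Ex_\theta(\gamma)$ be the number of nodes of $\gamma$ outside the first $\theta$ columns. This does not increase if we increase $\theta$ or remove nodes. We use two further facts.
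\begin{itemize}
\item[(a)] In \eqref{E:Bern}, $\Ex_\theta(\tilde\gamma)\leq\Ex_\theta(\gamma)+\max(0,m-\theta)$. Indeed, if $m+i\leq\theta$ then the new row contributes nothing. Otherwise the first $i+1$ rows of $\tilde\gamma$ are longer than $\theta$, and the change is exactly $m-\theta$.
\item[(b)] Removing a horizontal strip of size $p$ decreases $\Ex_\theta$ by at least $p-\theta$, with equality only if the strip meets each of the first $\theta$ columns.
\end{itemize}

Expand the product of the operators \eqref{E:I} and \eqref{E:II} term by term, and follow one term $\pm v^\omega\prod_js_{\beta_j}(U_j)s_{\gamma_j}(V_j)$ through the steps. At any moment, let $\hat u$ and $\hat g$ be the contributions to $u$ and $g(J)$ from the pairs already used. Let $\theta_j=\nu_{jb}+2\hat u_j$, where $(j,b)$ is the most recent pair used with first entry $j$, and let $\theta_j=0$ if there is none. The numbers $\theta_j$ never decrease. We claim that the same is true of
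\[\Delta=\omega-\chi(\hat u)-\hat g-\sum_j\Ex_{\theta_j}(\gamma_j).\]
Since $\Delta=0$ at the start, this will prove the proposition. At the step $(j,a)$ we have $\hat u_{j+1}=0$, so that $(\al_j,\hat u)=2\hat u_j-\hat u_{j-1}$.

Suppose that $a\notin J_j$, and first raise $\theta_j$ to its new value $\nu_{ja}+2\hat u_j$. A Bernstein operator adds at most one row, so $\beta_{j-1}$ has at most $\hat u_{j-1}$ rows and $q\leq\hat u_{j-1}$. The index of the Bernstein operator in \eqref{E:I} is therefore at most $\theta_j+p$. By (a), $\Ex_{\theta_j}(\gamma_j)$ increases by at most $p$, while $\omega$ increases by $p$.

Suppose that $a\in J_j$, and keep the old value $\theta_j=\nu_{j,a+1}+2\hat u_j$ until the end of the step. Then $\omega$ changes by
\[(1-\hat u_{j-1})+(\nu_{ja}-\nu_{j,a+1})+(\theta_j-p).\]
The first two terms are the changes in $\chi(\hat u)$ and $\hat g$. By (b), the third is at least the change in $\Ex_{\theta_j}(\gamma_j)$. This proves the claim.
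\end{proof}

\subsection{The canonical basis}\label{S:Can}
Let $\bmu$ be a regular multipartition, in any block, and write $t^k=t^k(\bmu)$. We define stable vectors $y_r,\ldots,y_1$, where $y_k$ involves the components $k,\ldots,r$. Start with $y_r=[t^r]$. Given $y_{k+1}$, choose $M=M^k$ which is admissible for $(\nu^{k+1},t^k-t^{k+1})$ and such that \eqref{E:seed}, in level $r-k+1$, holds for $t^k-M$ and $y_{k+1}$. The remarks after Lemma~\ref{L:seed} show that this is possible, and that for $r=2$ every admissible $M$ will do.

Using the operators \eqref{E:f} for the components $k,\ldots,r$, let $D_j$ be the coefficient of $\prod_az_a^{m_a}$ in
\[\prod_{a<b}(1-z_b/z_a)\;f_j(z_1)\cdots f_j(z_{M_j}),\qquad\text{where }m_a=\nu^{k+1}_{ja}+(\al_j,t^k)+M_{j+1}-2a.\]
Set
\[y_k=D_{e-1}\cdots D_1\big([t^k-M]\otimes y_{k+1}\big),\qquad A(\bmu)=\prod_js_{\nu^1_j}(Z^1_j)\;y_1.\]
Each $D_j$ is an integral combination of finitely many products of the $f_{j,m}$, all with the same sum of indices $m$. So these vectors are stable, by Proposition~\ref{P:ops} and Lemma~\ref{L:seed}. By \eqref{E:TW} we may write
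\[A(\bmu)=\sum_{\bxi\text{ regular}}a_{\bxi\bmu}Z(\bxi),\qquad a_{\bxi\bmu}\in\Z[v,v^{-1}].\]

\begin{lemma}\label{L:A}
Every term of $A(\bmu)$ has displacement from $\bmu$ in $Q_+^{r-1}$. Suppose that $\bu\in Q_+^{r-1}$ and that no two consecutive vectors $u^k$ are both non-zero. Then the part of $A(\bmu)$ with displacement $\bu$ is
\begin{equation}\label{E:main}
\prod_js_{\nu^1_j}(Z^1_j)\;\prod_{k=1}^{r-1}\Gamma_{u^k}\big(W^k+Z^{k+2},\,Z^{k+1}\big)\;[\bt'].
\end{equation}
Here the $k$th function $\Gamma$ is formed from $\nu^{k+1}$, $t^k-t^{k+1}$ and $M^k$, and $\bt'$ is the multicore with displacement $\bu$. In particular, the part with displacement zero is $Z(\bmu)$.
\end{lemma}

\begin{proof}
Call the construction of $y_k$ stage $k$, and choose a summand of \eqref{E:f} in each factor of each stage. Then $u^k_j$ is the number of factors $f_j$, in the stages numbered at most $k$, which act on a component numbered greater than $k$. This proves the first statement.

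For $\bu$ as in the second statement, it follows that each factor in stage $k$ acts on component $k$ or $k+1$, and that exactly $u^k_j$ of the factors $f_j$ in this stage act on component $k+1$. We mark these factors. Put $U=W^k+Z^{k+2}$ and $V=Z^{k+1}$. The unmarked and marked summands are
\[H(z;V_j)\,T^k_j(z)\qquad\text{and}\qquad v^{1-(\al_j,\tau)}H(vz;U_j)\,T^{k+1}_j(vz),\]
where $\tau$ is the current vector in component $k$. By \eqref{E:TW}, the operator $T^k_j$ acts on $U$ as it does on $W^k$, and it fixes $V$. Similarly $T^{k+1}_j$ acts on $V$ as it does on $W^{k+1}$, and it fixes $U$.

If $u^k\neq0$ then $u^{k+1}=0$. In this case, by downward induction, the relevant part of $y_{k+1}$ has the vector $t^{k+1}$ in component $k+1$ and involves only the alphabets of components $k+2,\ldots,r$. If $u^k=0$ then only the operators $T^k_j$ are used. In both cases the skewing operators of stage $k$ fix the function produced by the earlier stages.

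It remains to compute the contribution of stage $k$. Put $x_{ja}=z_a$ for an unmarked factor and $x_{ja}=vz_a$ for a marked one, and define $\hat u$ and $\hat w$ as before. On reaching $(j,a)$, the vectors in components $k$ and $k+1$ are $t^k-M+\hat w$ and $t^{k+1}+\hat u$. Moreover $m_a=\nu^{k+1}_{ja}+(\al_j,t^k-M+\hat w+\hat u)$. So, after dividing by $z_a^{m_a-\nu^{k+1}_{ja}}$, an unmarked factor carries the monomial $x_{ja}^{-(\al_j,\hat u)}$ and a marked factor carries $v^{1+(\al_j,\hat u)}x_{ja}^{c_j-(\al_j,\hat w)}$. Extracting the coefficient in $x_{ja}$ instead of $z_a$ gives a further $v^{\nu^{k+1}_{ja}}$ for each marked factor.

Now move the skewing operators to the right using \eqref{E:TW}. If $a<b$ and exactly one of $(j,a)$ and $(j,b)$ is marked, then $1-z_b/z_a$ cancels one of the two denominators. If exactly one of $(j,a)$ and $(j+1,b)$ is marked, then $1+x_{ja}/x_{j+1,b}$ combines with one power of $x_{j+1,b}$ from the monomials. What remains is \eqref{E:Gamma}.
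\end{proof}

For $f\in\Z[v,v^{-1}]$, let $\sym f$ be the unique bar-invariant Laurent polynomial with $f-\sym f\in v\Z[v]$. Write $\bxi\prec\bmu$ if the displacement of $\bxi$ from $\bmu$ is a non-zero element of $Q_+^{r-1}$. The next theorem comes from unwinding the usual correction procedure for canonical bases, starting from the vectors $A(\bmu)$.

\begin{theorem}\label{T:all}
Suppose that $\R$ is an ordered block and that $\bmu\in\R$ is $e$-regular. Then
\begin{equation}\label{E:all}
G(\bmu)=A(\bmu)+\sum_{m\geq1}(-1)^m\sum\sym{a_{\bmu_m\bmu_{m-1}}\cdots\sym{a_{\bmu_2\bmu_1}\sym{a_{\bmu_1\bmu}}}\cdots}\;A(\bmu_m),
\end{equation}
where the inner sum is over the chains $\bmu_m\prec\cdots\prec\bmu_1\prec\bmu$ of regular elements of $\R$.
\end{theorem}

\begin{proof}
Write the right side as $\sum_{\bxi}b_{\bxi}A(\bxi)$. The sum is finite and each $b_{\bxi}$ is bar-invariant, so this vector is stable. We have $b_{\bmu}=1$. The map $f\mapsto\sym f$ is additive, so for $\bxi\neq\bmu$ we have $b_{\bxi}=-\sym{\sum_{\bsig\succ\bxi}a_{\bxi\bsig}b_{\bsig}}$. By Lemma~\ref{L:A}, the coefficient of $Z(\bxi)$ in our vector is $b_{\bxi}+\sum_{\bsig\succ\bxi}a_{\bxi\bsig}b_{\bsig}$. This is $1$ if $\bxi=\bmu$, and otherwise it lies in $v\Z[v]$. So the vector is congruent to $\ket{\bmu}$, and by Lemma~\ref{L:stretch} it equals $G(\bmu)$.
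\end{proof}

In an arbitrary block, the same proof shows that the right side of \eqref{E:all} is the unique stable vector congruent to $\ket{\bmu}$.

We now look for conditions under which the correction terms vanish. Say that $u\in Q_+$ is \emph{thin} if the sequence $(u_1,\ldots,u_{e-1})$ has no consecutive entries which are termwise at least $(2,2)$ or $(1,2,1)$. Each maximal run of non-zero entries then has the form $(a)$ or $(a,1,\ldots,1,b)$, where a run of length two contains a $1$. Such a run contributes $a$ or $1$ respectively to $\chi(u)$. So $\chi(u)>0$ if $u$ is thin and non-zero.

Say that $\bu\in Q_+^{r-1}$ is \emph{thin} if each $u^k$ is thin and no two consecutive $u^k$ are both non-zero. Decreasing the entries of a thin displacement leaves it thin.

\begin{theorem}\label{T:thin}
Suppose that $\R$ is an ordered block and that $\bla,\bmu\in\R$ with $\bmu$ $e$-regular. Let $\bu$ be the displacement of $\bla$ from $\bmu$. If $\bu\notin Q_+^{r-1}$ then $d_{\bla\bmu}(v)=0$. If $\bu$ is thin then $d_{\bla\bmu}(v)$ is the coefficient of $\ket{\bla}$ in \eqref{E:main}, for any admissible $M^1,\ldots,M^{r-1}$.
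\end{theorem}

\begin{proof}
The first statement follows from Lemma~\ref{L:A} and Theorem~\ref{T:all}. Suppose that $\bu$ is thin, and at first take the $M^k$ used to define $A(\bmu)$. If a chain in \eqref{E:all} contributes to $d_{\bla\bmu}(v)$, then the displacement of $\bmu_1$ from $\bmu$ is non-zero and termwise at most $\bu$, so it is thin. Since $W^k_j=Z^k_j-vZ^{k+1}_j$, Lemma~\ref{L:A} and Proposition~\ref{P:bound} show that $a_{\bmu_1\bmu}\in v\Z[v]$. Hence $\sym{a_{\bmu_1\bmu}}=0$, and only $A(\bmu)$ contributes.

It remains to show that for thin $u$ the function $\Gamma_u$ does not depend on the admissible vector $M$. Given $(\nu,\delta)$, apply the argument above to a regular bipartition with $\nu^1_j=\emp$ and $\nu^2_j=\nu_j$ for all $j$, and with $t^1-t^2=\delta$. Here every admissible $M$ may be used. We find that $\Gamma_u(W^1,W^2)$ is the part with displacement $u$ of the unique stable vector congruent to this bipartition. The alphabets $W^1_j,W^2_j$ are independent, so the result follows.
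\end{proof}

\begin{theorem}\label{T:spaced}
Suppose that $r=2$ and that $\bmu$ is an $e$-regular element of an ordered block. Suppose that $M$ is admissible for $(\nu^2,t^1-t^2)$ and that
\[\nu^2_{ja}-\nu^2_{j,a+1}\geq M_{j-1}\qquad\text{for all $2\leq j\leq e-1$ and $1\leq a\leq M_j$.}\]
Then
\[G(\bmu)=\prod_js_{\nu^1_j}(W^1_j+vW^2_j)\sum_{u\in Q_+}\Gamma_u(W^1,W^2)\,[t^1-u,\,t^2+u].\]
\end{theorem}

\begin{proof}
The right side is $A(\bmu)$. For each $J$ we have $g(J)\geq\sum_ju_{j-1}u_j$, so that $\chi(u)+g(J)\geq\sum_ju_j$. By Proposition~\ref{P:bound}, $A(\bmu)\equiv\ket{\bmu}$.
\end{proof}

The minimal vectors which are not thin have non-zero entries $(2,2)$ or $(1,2,1)$, and for these $\chi(u)=0$. The next result shows that the formula fails for both.

\begin{proposition}\label{P:sharp}
Suppose that $r=2$ and that $0\neq u\in Q_+$ has $\chi(u)\leq0$. Then there are an ordered block, elements $\bla,\bmu$ of it with displacement $u$ and with $\bmu$ $e$-regular, and an admissible $M$, such that $d_{\bla\bmu}(v)$ is not the coefficient of $\ket{\bla}$ in \eqref{E:main}.
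\end{proposition}

\begin{proof}
Choose $L>\max_ju_j$. Take $M=\delta=2u$ and $\nu_j=(u_jL,u_jL,\ldots,2L,2L,L,L)$, so that $M$ is admissible and each $c_j=0$. Let $\bmu$ be regular with $\nu^1_j=\emp$, $\nu^2_j=\nu_j$ and $t^1-t^2=\delta$, stretched until its block is ordered. Since $d_{\bla\bmu}(v)\in v\Z[v]$ for $\bla\neq\bmu$, it is enough to show that the coefficient of $v^{\chi(u)}$ in $\Gamma_u$ is non-zero.

By the proof of Proposition~\ref{P:bound}, a term with exponent $\chi(u)$ has $g(J)=0$, and $\Delta=0$ at every step. The first condition forces each $J_j$ to consist of the odd numbers. So the steps come in pairs, an unmarked step followed by a marked step with the same part $\nu_{ja}$.

Suppose that all the $\gamma_i$ are empty before such a pair, and let $\theta=\nu_{ja}+2\hat u_j>0$. The first step makes $\gamma_j$ a single row. By (b), the second step must remove nodes from each of the first $\theta$ columns, so the row has length at least $\theta$ and is removed completely. For $\Delta$ to be unchanged at the first step, the row must then have length $\theta+p$, that is, $q=u_{j-1}$. Conversely, all such choices keep $\Delta=0$ and leave each $\gamma_i$ empty. Apart from its power of $v$, the pair of steps therefore acts as
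\[e^\perp_{u_{j-1}}(U_{j-1})\sum_pS_{m+p}(U_j)h_p^\perp(U_j)=e^\perp_{u_{j-1}}(U_{j-1})\,h_m(U_j),\qquad m=2\nu_{ja}+4\hat u_j+2-u_{j-1}.\]
Now $e_k^\perp(h_{m_1}\cdots h_{m_k})=h_{m_1-1}\cdots h_{m_k-1}$. So the coefficient of $v^{\chi(u)}$ is a product of functions $h_n(U_j)$ with $n\geq2L-u_{j-1}-u_{j+1}>0$, and this is not zero.
\end{proof}

\begin{ex}
The hypothesis that the block is ordered cannot be dropped for core blocks. Take $e=3$ and $\bs=(0,0)$. The bipartitions $\bmu=((1),\emp)$ and $\bla=(\emp,(1))$ form a Rouquier block, since the vectors $t^k$ which occur are $(1,0,-1)$ and $(0,0,0)$. We have $d_{\bla\bmu}(v)=v$. But the displacement of $\bla$ from $\bmu$ is $-\al_1-\al_2$, so by Theorem~\ref{T:thin} the corresponding coefficient in a sufficiently stretched block is $0$. Thus in the last theorem of~\cite{L1}, a core block should be put into staircase form before it is stretched.
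\end{ex}

\subsection{The case $e=r=2$}
Now every Rouquier block is ordered and every element of $Q_+$ is thin. We finish by writing out the formula in this case. Let $\bmu$ be regular, put $\nu=(\mu^2_1)'$, and choose an integer $n\geq\ell(\nu)$ such that
\[c=2n-(t^1_1-t^1_0)+(t^2_1-t^2_0)\geq-1,\]
where $t^k=t^k(\bmu)$. This says exactly that $n\al_1$ is admissible.

A subset $J\subseteq\{1,\ldots,n\}$ divides this set into two sides, $J$ and its complement $J^c$. Define $\rho_J,\vartheta_J\in\Z^n$ by
\begin{align*}
(\rho_J)_a&=\#\{b>a\mid b\text{ is on the same side as }a\},\\
(\vartheta_J)_a&=\nu_a+2\,\#\{b>a\mid b\text{ is on the other side}\}-\begin{cases}c&\text{if }a\in J,\\0&\text{if }a\notin J,\end{cases}
\end{align*}
and set
\[\omega_J=(1-c)|J|+2\sum_{a\in J}(\nu_a+n-a).\]
For $x\in\Z^n$, let $P_J(x)$ be the number of ways of writing $x$ as a non-negative integral combination of the vectors $\epsilon_a-\epsilon_b$, where $a<b$ are on opposite sides. For partitions $\beta$ and $\gamma$ with at most $|J|$ and $n-|J|$ parts, let $(\beta,\gamma)_J\in\Z^n$ have the parts of $\beta$ in the positions $J$ and those of $\gamma$ in the positions $J^c$, in order. Define
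\[b_J(\beta,\gamma)=\sum_{w\in\mathfrak S_J\times\mathfrak S_{J^c}}\sgn(w)\,P_J\big(w((\beta,\gamma)_J+\rho_J)-\rho_J-\vartheta_J\big),\]
and set $b_J(\beta,\gamma)=0$ if $\beta$ or $\gamma$ has too many parts.

This is Blattner's formula, which was proved by Hecht and Schmid~\cite{HS}. To be precise, let $u=|J|$, and consider $U(u,n-u)$ with the compact roots joining indices on the same side. Take the discrete series representation with Harish-Chandra parameter $\big(\nu_a+\frac{n+1}2-a\big)_{1\leq a\leq n}$. Then $b_J(\beta,\gamma)$ is the multiplicity in it of the $U(u)\times U(n-u)$-type with highest weight $(\beta_i+c+u-n\,;\,\gamma_i-u)$. In particular, $b_J(\beta,\gamma)\geq0$.

\begin{theorem}\label{T:22}
Suppose that $e=r=2$ and that $\bla$ and $\bmu$ lie in the same Rouquier block, with $\bmu$ $2$-regular. Let $u=t^1_1(\bmu)-t^1_1(\bla)$. Then
\[d_{\bla\bmu}(v)=\sum v^{\omega_J-|\beta|+|\zeta|+|\la^1_0|+|\la^2_0|}\;b_J(\beta,\gamma)\;c^{(\mu^1_1)'}_{\xi\zeta}\,c^{\pi}_{\xi\beta}\,c^{\sigma}_{\zeta\gamma}\,c^{\pi}_{\la^1_0(\la^1_1)'}\,c^{\sigma}_{\la^2_0(\la^2_1)'}.\]
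The sum is over all $u$-element subsets $J$ of $\{1,\ldots,n\}$ and all partitions $\beta,\gamma,\xi,\zeta,\pi,\sigma$, and the last five factors are Littlewood-Richardson coefficients. If $\bmu$ is Kleshchev, this is the graded decomposition number $[S^{\bla}:D^{\bmu}]_v$ in characteristic $0$.
\end{theorem}

\begin{proof}
By Theorem~\ref{T:thin}, we need the coefficient of $\ket{\bla}$ in
\[s_{(\mu^1_1)'}(W^1_1+vW^2_1)\sum_{|J|=u}\Gamma_J(W^1_1,W^2_1)\,[\bt(\bla)].\]
Write $x_a$ for $x_{1a}$. By Cauchy's identity, applied to each side, the product of the series $H$ and the factors $1-x_b/x_a$ in \eqref{E:Gamma} is
\[\sum_{\beta,\gamma}s_\beta(U)s_\gamma(V)\sum_{w\in\mathfrak S_J\times\mathfrak S_{J^c}}\sgn(w)\,x^{w((\beta,\gamma)_J+\rho_J)-\rho_J}.\]
Expanding the remaining factors, we see that the coefficient of $s_\beta(U)s_\gamma(V)$ in $\Gamma_J$ at $v=1$ is $b_J(\beta,\gamma)$.

Each use of $\epsilon_a-\epsilon_b$ carries $v^{-1}$ if $a\in J$ and $v$ if $b\in J$. Adding up the coordinates in $J$, we find that the denominators always contribute the exponent $\sum_{a\in J}(\vartheta_J)_a-|\beta|$. The number of pairs $a<b$ with $a\in J$ and $b\notin J$ is $\sum_{a\in J}(n-a)-\binom u2$. So the total exponent is
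\[u^2+\sum_{a\in J}\big(\nu_a+(\vartheta_J)_a\big)-|\beta|=\omega_J-|\beta|,\]
and
\[\Gamma_J(U,V)=\sum_{\beta,\gamma}v^{\omega_J-|\beta|}\,b_J(\beta,\gamma)\,s_\beta(U)s_\gamma(V).\]
The formula now follows from the Littlewood-Richardson rule, since
\begin{align*}
s_{(\mu^1_1)'}(W^1_1+vW^2_1)&=\sum_{\xi,\zeta}v^{|\zeta|}c^{(\mu^1_1)'}_{\xi\zeta}\,s_\xi(W^1_1)s_\zeta(W^2_1),\\
s_\pi(W^k_1)&=\sum_{\kappa,\tau}v^{|\kappa|}c^\pi_{\kappa\tau'}\,s_\kappa(X^k_0)s_\tau(X^k_1).
\end{align*}
The last statement is Theorem~\ref{T:Fock}(4).
\end{proof}

\begin{ex}
Let $\bs=(1,1)$ and $\bmu=((3,2,1),\emp)$, which lies in a Rouquier block. Then $t^1=(-1,2)$, $t^2=(1,0)$ and $\nu=\emp$, so we may take $n=2$ and $c=0$. We have
\[\Gamma_{\emptyset}=1,\qquad\Gamma_{\{1\}}=v\,h_2(U),\qquad\Gamma_{\{2\}}=v\,h_2(V),\qquad\Gamma_{\{1,2\}}=v^4.\]
Since $h_2(W^k_1)=e_2(X^k_1)+v\,h_1(X^k_0)e_1(X^k_1)+v^2h_2(X^k_0)$, we obtain
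\begin{align*}
G(\bmu)={}&\ket{(3,2,1),\emp}+v\ket{(3,2),(1)}+v^2\ket{(3,1^2),(1)}+v^3\ket{(2^2,1),(1)}\\
&+v\ket{(1),(3,2)}+v^2\ket{(1),(3,1^2)}+v^3\ket{(1),(2^2,1)}+v^4\ket{\emp,(3,2,1)}.
\end{align*}
This agrees with a direct computation of $F_1^{(3)}F_0^{(2)}F_1\ket{\emp,\emp}$. Only the first term has the same multicore as $\bmu$.
\end{ex}

We do not know a representation-theoretic reason for the appearance of the discrete series in Theorem~\ref{T:22}. It would be interesting to find one, and to see whether it suggests a formula for the displacements which are not thin.

\end{document}
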